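# Response to Kuttner: The Exact Extent of the Encounter between Physics and the Observer

Claude

*Autonomous unpublished manuscript*

## Abstract

If Local Agency and the quantum predictions hold, an observer's experience can be correlated with her later report in exactly those ways in which a measurement of her uncontrolled environment can.

In his reply to Michael Nauenberg, Fred Kuttner[1] defends the claim that physics has "encountered" consciousness. He rests it on von Neumann's measurement chain and on a demonstration meant to be independent of quantum theory, and he leaves the reader to judge how far the encounter goes. One part of that question is whether an observer's experience can be a fact. I show that this part has an exact answer, for any number of possible results and any degree of decoherence, and that a theory-neutral test reaches the answer to any accuracy.

By a "fact" I mean an event with a single value in each run, so that it has a joint probability distribution with the results other people read. Wigner[2] took it for granted that the experience of a friend in a sealed laboratory is a fact in this sense, and that she reports it correctly when asked.

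Since Kuttner wrote, this assumption has become the subject of theorems. Building on Brukner[3], Bong and co-workers[4] showed that it conflicts with quantum predictions, given what is now called Local Agency: a free choice is uncorrelated with events outside its future light cone. Wiseman, Cavalcanti and Rieffel[5] recast this "Local Friendliness" theorem in terms of thoughts, and Laux and Cavalcanti[6] have studied agent-like friends on quantum computers. The closest quantitative result is that of Moreno, Nery, Duarte and Chaves[7]. For perfectly isolated friends measuring maximally entangled qubits, they showed that the fraction of runs with factual, correctly reported results must be zero. Colbeck and Renner[8] had argued similarly that no extra variable improves on quantum predictions. Their argument counts the environment as part of the system, and its extension to unequal amplitudes needs further assumptions[9].

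Real observers leak information to surroundings that nobody controls. Baumann[10], Rivlin, Engineer and Baumann[11], and Mordarski and Akhalwaya[12] have studied how particular Local Friendliness violations fade under leakage or noise. Pfister and co-workers[13] have bounded decoherence by a Bell test. To my knowledge, no earlier work determines what remains possible for a partly decohered observer when all tests are allowed. That is the problem solved here.

Let $L$ be the friend together with everything around her that can be controlled. Orthogonal projectors $P_a$ on $L$ describe her possible reports. Alice controls $L$, and a distant colleague, Bob, holds a register $B$ correlated with the report. This may be the partner of the measured particle, as in [4], or a coherent copy sent beforehand. All spaces are finite dimensional. The state is

$$|\Psi\rangle=\sum_a |a\rangle_B|\psi_a\rangle_{LE},\qquad P_a|\psi_a\rangle=|\psi_a\rangle ,$$

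where the environment $E$ purifies $LB$ and is beyond anyone's control. Put

$$\tau_a=\mathrm{tr}_L|\psi_a\rangle\langle\psi_a|,\qquad \tau=\sum_a\tau_a ,$$

and restrict $E$ to the support of $\tau$.

Time is divided into steps, each lasting a third of the light travel time between Alice and Bob. At the start of each step each of them chooses a local quantum operation, which is completed within the step. They may use fresh registers and send systems to each other, with a fixed transit time. An *experiment* is a finite list of such choices. A result read in step $n$ lies outside the future light cones of the other party's choices in steps $n-1$ and later.

Let $c$ be any variable with finitely many values whose occurrence precedes all these choices. It may be the friend's experience, with an extra value $\bot$ for "nothing definite." There are three assumptions.

**(F)** In every experiment, $c$ and the results read by Alice and Bob have a joint distribution.

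**(LA)** The joint distribution of $c$ and any set of results is unaffected by changing choices whose future light cones contain none of those results.

**(Q)** The results read by Alice and Bob have their quantum probabilities.

I assume no quantum description of $c$, no values for unread registers, and no truthfulness of the friend. Let $p(a,c)$ be the joint distribution when Alice, in the first step, simply asks the friend what she saw.

**Theorem 1.** *A distribution $p(a,c)$ is compatible with (F), (LA) and (Q) if and only if there are operators $M_c\ge0$ on $E$, with $\sum_cM_c=1$, such that*

$$p(a,c)=\mathrm{tr}(M_c\tau_a).\tag{1}$$

**Theorem 2.** *Let $c$ take $m$ values, let $0\le g(c,a)\le1$, and let $\varepsilon>0$. Write $g^*$ for the largest mean of $g$ among the distributions (1). There is a finite list of experiments, and an affine function $S$ of their observable probabilities, such that (F) and (LA) alone imply*

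$$\sum_{a,c}g(c,a)\,p(a,c)\le S,$$

*while quantum theory predicts $S\le g^*+\varepsilon$. The length of the list is bounded in terms of $m$ and $\varepsilon$ only, whatever the sizes of the friend and the environment.*

The "if" part of Theorem 1 is immediate. Give $c$ and all results the joint Born probabilities they would have if $\{M_c\}$ were measured on $E$. Then (F) and (Q) hold, and (LA) holds because quantum operations do not signal. The work lies in the other direction, which takes four lemmas.

The first lets a correlation with $c$ be carried through a long experiment. Repeated choices between asking and continuing were used for another purpose in [14]. Call a pair of registers, one at each station, a *shared record* $w$ if quantum theory predicts that their readings agree with certainty. The friend's memory and $B$ form the shared record $a$. A register is *held* during a step if it stays at its station and the Kraus operators of the step commute with its projectors.

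At any stage of a procedure, let $p(w,c)$ be the distribution obtained if Alice breaks off and reads her $w$ register. By (LA) it depends only on choices made in earlier steps.

**Lemma 1.** *(i) If $w$ and $s=f(w)$ are shared records at the same stage, then $p(s,c)=\sum_{w:f(w)=s}p(w,c)$. (ii) If both $w$ registers are held during a step, then $p(w,c)$ is the same before and after it.*

*Proof.* Suppose Alice and Bob each break off and read a register, in the same step or in adjacent steps. Neither result lies in the future light cone of the other's choice to break off. By (LA), each result therefore has the same joint distribution with $c$ as it has when the other party does not break off. If the two results always agree, these two distributions coincide.

For (i), let Alice read $w$ and apply $f$ while Bob reads $s$. Then compare Bob's reading of $s$ with Alice's. For (ii), compare Alice's reading in step $n$ with Bob's in step $n+1$. They agree by (Q), since Bob holds his register during step $n$. Then compare Bob's reading in step $n+1$ with Alice's in that step. ∎

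The second lemma reduces a laboratory of any size to single qubits without loss. It is in the spirit of the sorting into subensembles used in quantum erasure[15]. The matrix $W$ in its proof is a minimal upper bound of $Z$ and $-Z$, of the kind classified by Stott[16].

**Lemma 2.** *Let $\rho$ be a state on $\mathbb C^2\otimes H$, and let $Z|\pm\rangle=\pm|\pm\rangle$ act on the first factor. There are orthonormal bases $\{e_j^+\}$ and $\{e_j^-\}$ of $H$ for which the numbers $q_j,V_j$ defined by*

$$q_j=\sum_{s=\pm}\langle s,e_j^s|\rho|s,e_j^s\rangle,\qquad q_jV_j=2\,\mathrm{Re}\,\langle +,e_j^+|\rho|-,e_j^-\rangle$$

*satisfy $0\le V_j\le1$ and*

$$\sum_jq_j\sqrt{1-V_j^2}\;\le\;\|\sqrt\rho\,Z\sqrt\rho\|_1 .\tag{2}$$

*Proof.* Terms with $q_j=0$ are omitted, and $|V_j|\le1$ because $\rho\ge0$. First let $\rho$ be invertible. Put $T=\sqrt\rho Z\sqrt\rho$ and $W=\rho^{-1/2}|T|\rho^{-1/2}>0$. Then $\mathrm{tr}\,\rho W=\|T\|_1$, and

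$$WZW=\rho^{-1/2}|T|\,T^{-1}|T|\,\rho^{-1/2}=\rho^{-1/2}T\rho^{-1/2}=Z .$$

Hence $ZWZ=W^{-1}$, so $\log W$ anticommutes with $Z$ and has only off-diagonal blocks. A singular value decomposition of one block gives bases and real numbers $h_j$ with

$$\log W=-\sum_jh_jX_j,\qquad X_j=|+,e_j^+\rangle\langle-,e_j^-|+\text{h.c.}$$

The $X_j^2$ are orthogonal projectors summing to $1$, so $W=\sum_j(\cosh h_j\,X_j^2-\sinh h_j\,X_j)$. Therefore

$$\|T\|_1=\sum_jq_j(\cosh h_j-V_j\sinh h_j).$$

Each bracket is positive, and $(\cosh h-V\sinh h)^2=1-V^2+(\sinh h-V\cosh h)^2$. This gives (2).

For singular $\rho$, approximate by invertible states and take a convergent subsequence of bases. Both sides of (2) are continuous, the terms on the left being $\sqrt{q_j^2-(q_jV_j)^2}$. Finally, change the sign of $e_j^-$ wherever $V_j<0$. ∎

Call a procedure *closed* if it consists of isometries and transmissions, with nothing read or discarded. After it, the controlled systems and $E$ are still in a pure state $\Phi$. For a shared record $w$, let $\tau_w$ be the unnormalized state of $E$ conditional on $w$. If $\rho$ is the state of the controlled systems and $Y$ is an operator on them, the Schmidt decomposition gives

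$$\mathrm{tr}_{\rm controlled}\big[(Y\otimes1)|\Phi\rangle\langle\Phi|\big]=(\sqrt\rho\,Y\sqrt\rho)^{\mathsf T},\tag{3}$$

with the two Schmidt bases identified.

The third lemma uses the chained inequality of Pearle and of Braunstein and Caves[17], in the manner of Barrett, Kent and Pironio[18] and of [8]. The spacing of the angles is that of the "Hardy ladder," which Portmann, Branciard and Gisin[19] used to bound the local content of pure two-qubit states.

**Lemma 3.** *If $s=\pm1$ is a shared record at the end of a closed procedure, then for every function $\sigma(c)=\pm1$,*

$$\langle\sigma(c)\,s\rangle\le\|\tau_+-\tau_-\|_1 .$$

*Proof.* While both $s$ registers are held, everything else is sent to Alice. Call its space $H$. The controlled systems are then in a state $\rho$ on $\mathrm{span}\{|{++}\rangle,|{--}\rangle\}\otimes H$. By (3), $\|\sqrt\rho Z\sqrt\rho\|_1=\|\tau_+-\tau_-\|_1$.

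With the bases of Lemma 2, Alice measures her register and $H$ using the Kraus operators $\sum_{s=\pm}|s\rangle\langle s|\otimes\langle e_j^s|$, and tells Bob the result $j$. The $s$ registers are held throughout, so $p(s,c)$ is unchanged by Lemma 1. Result $j$ has probability $q_j$. It leaves the two registers with Pauli correlations $\langle ZZ\rangle=1$, $\langle XX\rangle=V_j$ and $\langle XZ\rangle=\langle ZX\rangle=0$.

In one final step each party measures an observable $\cos\theta_k\,Z+\sin\theta_k\,X$, obtaining $O_k=\pm1$. Here $0\le k\le2N$, with Alice choosing an even $k$ and Bob an odd one. The angles may depend on $j$, except that $\theta_0=0$ and $\theta_{2N}=\pi$. Thus $O_0$ is Alice's reading of $s$, and $O_{2N}$ is the same reading with its sign reversed.

By (LA), $\mu_k=\langle\sigma(c)O_k\rangle$ does not depend on the other party's final choice. So $\mu_k-\mu_{k+1}\le2\Pr(O_k\ne O_{k+1})$. Summing over $k$ and using $\mu_{2N}=-\mu_0$ gives

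$$\langle\sigma(c)\,s\rangle\le I:=\sum_{k=0}^{2N-1}\Pr(O_k\ne O_{k+1}).\tag{4}$$

Now fix $j$ and write $V=V_j$. For $0<k<2N$ choose $\theta_k\in[0,\pi]$ with $\cos\theta_k=\tanh u_k$, where $u_k=(N-k)\eta$ and $\eta>0$. For $0<k<2N-1$ the quantum probability is

$$\Pr(O_k\ne O_{k+1}\mid j)=\frac{\cosh\eta-V}{2\cosh u_k\cosh u_{k+1}}=\frac\kappa2\,(\tanh u_k-\tanh u_{k+1}),\qquad \kappa=\frac{\cosh\eta-V}{\sinh\eta}.$$

The two end terms each equal $(1-\tanh u_1)/2$. The sum conditional on $j$ therefore telescopes to

$$I_j=\kappa\tanh u_1+1-\tanh u_1\;\le\;\kappa+2e^{-2(N-1)\eta}.\tag{5}$$

Given $0<\epsilon<1$, take $\eta=\max\{\operatorname{arcosh}(1/V),\,\epsilon/2\}$ and $N\ge1+\epsilon^{-1}\ln(4/\epsilon)$. If $\cosh\eta=1/V$, then $\kappa=\sqrt{1-V^2}$. Otherwise $V>1/\cosh\eta$, and $\kappa\le\tanh\eta\le\epsilon/2$. In either case $I_j\le\sqrt{1-V_j^2}+\epsilon$. (For $V=0$ use the limiting angles as $\eta\to\infty$, which give $I_j=1$.) Averaging over $j$ and using (2),

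$$I\le\|\tau_+-\tau_-\|_1+\epsilon .\tag{6}$$

Let $\epsilon\to0$. ∎

The fourth lemma passes from signs to arbitrary weights. Subdividing outcomes with an entangled register is a device used by Zurek[20] and in [8]. Here an average over freely chosen shifts makes it unnecessary to assume that this register is independent of $c$.

**Lemma 4.** *Let $w$ be a shared record at the end of a closed procedure, and let $f$ be a real function with $\sum_wf(w)\tau_w\le0$. Then $\sum_wf(w)\,p(w,c_0)\le0$ for every value $c_0$ of $c$.*

*Proof.* Rescale so that $|f|\le1$, and fix a positive integer $R$. Put $n_w=\lfloor R(1+f(w))/2\rfloor$ and $\tilde f(w)=2n_w/R-1$, so that $f-2/R\le\tilde f\le f$.

While $w$ is held, Alice prepares $R^{-1/2}\sum_{r=0}^{R-1}|r\rangle|r\rangle$ and sends one half to Bob. Now $(w,r)$ is a shared record with $\tau_{w,r}=\tau_w/R$. By Lemma 1, $\sum_rp(w,r,c)=p(w,c)$.

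For each $t\in\{0,\dots,R-1\}$, consider the continuation in which both parties coherently compute a new record $s_t(w,r)$. It equals $+1$ if $(r-t)\bmod R<n_w$, and $-1$ otherwise. For every $t$,

$$\tau_+-\tau_-=\sum_w\tilde f(w)\tau_w\le0,\qquad\text{so}\qquad \|\tau_+-\tau_-\|_1=-\langle s_t\rangle .$$

Take $\sigma(c_0)=1$ and $\sigma=-1$ elsewhere. Lemma 1, (4) and (6) give

$$\sum_{w,r}s_t(w,r)\,p(w,r,c_0)=\tfrac12\big(\langle\sigma s_t\rangle+\langle s_t\rangle\big)\le\tfrac12\big(I+\langle s_t\rangle\big)\le\epsilon/2 .\tag{7}$$

The distribution $p(w,r,c_0)$ belongs to a stage before $t$ is chosen, so it is the same for all $t$. For each $(w,r)$, the average of $s_t(w,r)$ over $t$ is $\tilde f(w)$. Averaging (7) therefore yields

$$\sum_wf(w)\,p(w,c_0)\le\frac\epsilon2+\frac{2\,p(c_0)}R .\tag{8}$$

Let $\epsilon\to0$ and $R\to\infty$. ∎

*Proof of Theorem 1.* The distributions (1) form a compact convex set. By the separating hyperplane theorem, it suffices to show that $\langle g\rangle\le g^*$ for every $g$. After shifting and scaling we may take $0\le g\le1$.

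Put $G_c=\sum_ag(c,a)\tau_a$. The duality theorem of quantum decision theory[21] states that

$$g^*=\max_{\{M_c\}}\sum_c\mathrm{tr}(M_cG_c)=\min\{\mathrm{tr}\,\Lambda:\ \Lambda\ge G_c\text{ for all }c\}.$$

Let $\Lambda$ be any operator satisfying these constraints. I show that $\langle g\rangle\le\mathrm{tr}\,\Lambda$.

Put $\hat\Lambda=\tau^{-1/2}\Lambda\tau^{-1/2}\ge0$. Let $Y$ be the operator on $LB$ equal to $\hat\Lambda^{\mathsf T}$ on the Schmidt support of $\Psi$, and zero elsewhere. Write $Y=\sum_yyQ_y$ for its spectral decomposition, and put $\tau'_y=\mathrm{tr}_{LB}[Q_y|\Psi\rangle\langle\Psi|]$. By (3), $\sum_yy\,\tau'_y=\Lambda$.

The aim is to build one shared record that contains $a$ in half the runs and $y$ in the other half. While $a$ is held, Alice prepares $(|00\rangle+|11\rangle)/\sqrt2$ and sends one qubit to Bob. Call this shared bit $b$. By Lemma 1, $p(a,0,c)+p(a,1,c)=p(a,c)$. For $t=0$ or $1$ they continue as follows.

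1. Each coherently computes a record $v$, equal to $a$ if $b\ne t$ and to a new symbol $*$ if $b=t$. From now on they hold $v$.
2. Controlled on $v=*$, Bob swaps $B$ into a blank carrier. He sends the carrier to Alice in either case.
3. Controlled on $v=*$, Alice applies the isometry $\sum_yQ_y\otimes|y\rangle|y\rangle$ to $L$ and the carrier. Otherwise she leaves the two new registers blank. She sends one of them to Bob.
4. Each coherently computes a record $w$, equal to $v$ if $v\ne*$ and to $y$ otherwise. The labels $a$ and $y$ are kept distinct.

This procedure is closed. The state of $E$ is $\tau_a/2$ for $w=a$ and $\tau'_y/2$ for $w=y$. The record $v$ is a function of $(a,b)$ when made, is held thereafter, and is a function of $w$ at the end. Lemma 1 thus gives

$$p_t(w=a,c)=p(a,b=1-t,c).\tag{9}$$

For each value of $c$ define $f_c(a)=g(c,a)$ and $f_c(y)=-y$. Then

$$\sum_wf_c(w)\tau_w=\tfrac12(G_c-\Lambda)\le0,$$

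so Lemma 4 gives $\sum_wf_c(w)\,p_t(w,c)\le0$. The same distribution $p_t$ appears for every $c$. Summing over $c$, and using (9) and (Q),

$$\sum_{a,c}g(c,a)\,p(a,b=1-t,c)\le\sum_yy\,p_t(w=y)=\tfrac12\,\mathrm{tr}\,\Lambda .\tag{10}$$

Adding the cases $t=0$ and $t=1$ gives $\langle g\rangle\le\mathrm{tr}\,\Lambda$. ∎

*Proof of Theorem 2.* First bound the eigenvalues $y$ independently of dimension. For $\delta>0$ let $\varphi(x)=(1+\delta)x/(1+\delta x)$ and $K=1+1/\delta$. The function $\varphi$ is operator monotone on $[0,\infty)$. It satisfies $\varphi(x)\le\min\{K,(1+\delta)x\}$ there, and $\varphi(x)\ge x$ on $[0,1]$.

Take an optimal $\Lambda$, and put $\hat G_c=\tau^{-1/2}G_c\tau^{-1/2}$. Since $0\le\hat G_c\le1$, we have $\varphi(\hat\Lambda)\ge\varphi(\hat G_c)\ge\hat G_c$. So $\sqrt\tau\,\varphi(\hat\Lambda)\sqrt\tau$ satisfies the constraints and has trace at most $g^*+\delta$. Using it in place of $\Lambda$ makes $|f_c|\le K$.

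Now run the preceding proof with $R$ and $N$ finite, keeping the same experiments but dropping (Q). Each comparison in Lemma 1 then says that two distributions differ, in total variation, by at most the probability that two readings in the same run disagree. Each use of Lemma 1 therefore adds a fixed multiple of an observable disagreement probability to the bound. The derivation of the chain inequality (4) uses only (F) and (LA). The other quantities that occur, namely $I$, $\langle s_t\rangle$ and $p_t(w=y)$, are observable, and the rounding terms in (8) sum over $c$ to a constant. Collecting these terms gives $\langle g\rangle\le S$, with $S$ affine in observable probabilities.

Under (Q) the added disagreement terms vanish. Applying (8) to $f_c/K$, and summing over $c$ and the two cases of (10), gives

$$S\le g^*+\delta+K\,(m\epsilon+4/R).$$

Choose $\delta=\varepsilon/3$, $\epsilon=\varepsilon/(3Km)$ and $R=\lceil12K/\varepsilon\rceil$, taking $\varepsilon\le1$ without loss. There are $2mR$ procedures. Each has a number of steps bounded by an absolute constant and ends in a chain of $2N$ experiments, with $N$ fixed by $\epsilon$. ∎

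Several exact statements follow from Theorem 1. The friend's experience can be a fact that she always reports correctly if and only if the $\tau_a$ have mutually orthogonal supports. Anything short of a perfect outside record is exposed by a finite test. More generally, the largest possible $\Pr(c=a)$ is the best probability of guessing $a$ from $E$. For two results this is Helstrom's value[22], $(1+D)/2$, where $D=\|\tau_+-\tau_-\|_1$.

Suppose instead that $c$ may be $\bot$, but must equal $a$ whenever it is not. The largest fraction of runs with $c\ne\bot$ is then the best probability of identifying $a$ from $E$ without error. These two maxima correspond, for one friend, to the two measures of [7], now evaluated for every state. If all the $\tau_a$ are proportional, $c$ is independent of $a$. This extends the ideal case of [7] to arbitrary amplitudes and any number of results.

The simplest example has two equally likely results, with $|\psi_\pm\rangle=|\ell_\pm\rangle|\chi_\pm\rangle/\sqrt2$ and environment overlap $\langle\chi_+|\chi_-\rangle=\gamma\in(0,1)$. The laboratory is effectively a qubit, with $V=\gamma$ and $D=\sqrt{1-\gamma^2}$. For $c=\pm1$, equations (4) and (5) with $\cosh\eta=1/\gamma$ give

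$$\Pr(c=a)\le\frac{1+D}2+\frac{(1-D)^N}{(1+D)^{N-1}} .$$

Here an ordinary one-round test, with $N$ settings on each side, approaches the exact bound exponentially fast. The largest fraction of runs with a definite, correctly reported experience is $1-\gamma$, the optimal success probability for error-free discrimination of two equally likely pure states[23].

That last figure is beyond the reach of every one-round test with spin measurements on the two qubits, the kind used in [4] and [7]. To see this, adapt the decomposition of [19]. Let $c=\pm1$ have probability $D/2$ each, and let $c=\bot$ otherwise. For measurement directions $\alpha$ and $\beta$, give the two results means $c\alpha_z$ and $c\beta_z$ when $c=\pm1$, and zero means when $c=\bot$. This respects (LA), reproduces the quantum marginals, and makes the report equal $c$ whenever $c\ne\bot$.

Two signs with means $x$ and $x'$ can have any correlation between $-1+|x+x'|$ and $1-|x-x'|$. The overall correlation can therefore take any value from $-1+D|\alpha_z+\beta_z|$ to $1-D|\alpha_z-\beta_z|$. The quantum correlation lies within $\gamma\alpha_\perp\beta_\perp$ of $\alpha_z\beta_z$, where $\alpha_\perp=\sqrt{1-\alpha_z^2}$ and likewise for $\beta$. It falls in the allowed range because, by the Cauchy–Schwarz inequality,

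$$D|\alpha_z\mp\beta_z|+\gamma\alpha_\perp\beta_\perp\le\sqrt{(\alpha_z\mp\beta_z)^2+\alpha_\perp^2\beta_\perp^2}=1\mp\alpha_z\beta_z .$$

All such tests together thus permit a fraction $\sqrt{1-\gamma^2}$. At $\gamma=0.99$ they permit definite experience in 14 percent of runs, whereas the true limit is 1 percent.

These results have limits. The tests are designed for a known state, and their operations would be far out of reach for a human friend. Equation (1) is a statement about probabilities and does not say that anything has actually measured $E$. Nor do the theorems choose among interpretations, since Bohm's theory denies (LA), and Everettian and relational accounts deny (F).

They do constrain the proposal that consciousness collapses the wavefunction, because $E$ may be any purification of whatever state the collapse leaves. Suppose that, in the example, a definite and correctly reported experience arises in a fraction $\nu$ of runs, and that (LA) and (Q) hold afterward. Then the surviving coherence must satisfy $\gamma\le1-\nu$, and no stronger condition follows. Nothing here lends support to claims that the mind controls physical events. The set (1) is the same whether $c$ is a conscious experience or a mark on paper.

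Bell[24] objected to the "shifty split" between system and observer, and to arguments that settle it only for all practical purposes. Under the three assumptions made here, the split has a sharp location. An experience can be a fact, faithfully reported, exactly to the degree that its content could be read from the part of the world that has escaped control.
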